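\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\bC{\overline{\mathbf{C}}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\im{\mathrm{Im}\,}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\em #2}\par\medskip}
\title{Nevanlinna functions with finitely many non-real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $P$ be a polynomial of degree $d$. The non-trivial solutions of
\begin{equation}\label{DE}
w''+Pw=0
\end{equation}
are entire functions with simple zeros. This paper describes, in every degree, all equations (\ref{DE}) having a solution with infinitely many real zeros and only finitely many non-real ones.

Hellerstein and Rossi \cite[Probl.~2.71]{BH} asked for such a description when all zeros are real, and Gundersen \cite[Question~4.6]{G3} asked for it with finitely many exceptions allowed. The following is known.
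\begin{itemize}
\item For $d=0$ and $d=1$ the solutions are trigonometric and Airy functions. Examples with $d=4$ are due to Titchmarsh and Gundersen (see \cite{G2}), and with $d=3$ to Shin \cite{S1}.
\item Eremenko and Merenkov \cite[Theorems 1, 2]{EM} proved that solutions with only real zeros exist in every degree. The number of zeros can be infinite if $d\not\equiv2\pmod 4$, and can be any finite number if $d$ is a positive multiple of $4$.
\item Eremenko and Gabrielov \cite{EG1} settled the cases $d=3,4$; see also Shin's announcement \cite{S2}. The normalized equations having a solution with infinitely many real and $2m$ non-real zeros form one curve for $d=3$, and one surface, homeomorphic to a punctured disc, for $d=4$. Quartics with finitely many zeros are treated in \cite{EG2}.
\end{itemize}
We know of no such description for $d\geq5$. Necessary conditions were found by Gundersen \cite{G1}:

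\stm{Theorem A}{If a solution $w$ of $(\ref{DE})$ has infinitely many real zeros, then $P$ is real and $w$ is a multiple of a real function. If moreover $w$ has finitely many non-real zeros, then $d\not\equiv2\pmod4$.}

So for $d\geq 2$ a real affine change of the variable reduces the problem to
\begin{equation}\label{P}
P(z)=z^d+c_2z^{d-2}+\dots+c_d,\qquad (c_2,\dots,c_d)\in\R^{d-1},
\end{equation}
with $d\in\{4k-1,4k,4k+1\}$, $k\geq1$. Let $Z(d,m)\subset\R^{d-1}$ be the set of those $P$ for which some solution has infinitely many real zeros and exactly $2m$ non-real zeros.

The answer is expressed through equations of degree $2k$ with elementary solutions. Let $Q(k,m)$ be the affine variety of pairs $(p,q)$ of complex monic polynomials such that
$$\deg p=m,\quad q(z)=z^{k+1}+O(z^{k-1}),\quad q(0)=0,\quad p\ \mbox{divides}\ p''-q'p'.$$
The last condition says that $w=pe^{-q/2}$ satisfies (\ref{DE}) with a polynomial
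\begin{equation}\label{el}
P=-q'^2/4+q''/2-(p''-q'p')/p.
\end{equation}
Thus $Q(k,0)=\C^{k-1}$, and $Q(1,m)$ is one point, given by a Hermite polynomial. Alexandersson and Gabrielov \cite[Theorem 3]{AG} proved that the monic potentials of degree $2k$ having a solution which decays in the even-numbered Stokes sectors and has $m$ zeros form a connected set. After an affine change of the variable this reads:

\stm{Theorem B}{The variety $Q(k,m)$ is connected.}

In our results below, $\cong$ denotes a homeomorphism.

\stm{Theorem 1}{Let $k\geq1$, $m\geq0$ and $d\in\{4k-1,4k,4k+1\}$. Then $Z(d,m)$ is a non-empty, connected, closed real analytic submanifold of $\R^{d-1}$ of dimension $[d/2]$, and
\begin{align*}
Z(4k-1,m)&\cong Q(k,m)\times\R,\\
Z(4k,m)&\cong Q(k,m)\times\R\times S^1,\\
Z(4k+1,m)&\cong Q(k,m)\times\R^2.
\end{align*}
In particular, the polynomials $(\ref{P})$ in the problem of Hellerstein and Rossi form manifolds homeomorphic to $\R^{2k-1}$, $\R^{2k-1}\times S^1$ and $\R^{2k}$, respectively.}

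The same method applies to solutions with finitely many zeros. Let $E(l,\nu,m)$ be the set of real pairs $(p,q)\in Q(l,\nu+2m)$ for which $p$ has exactly $\nu$ real zeros. Here $d=2l$.

\stm{Theorem 2}{For $k\geq1$ and $\nu,m\geq0$,
$$E(2k,\nu,m)\cong Q(k,m)\times\R,\qquad E(2k+1,\nu,m)\cong Q(k,m)\times\R^2.$$}

The last theorem locates the manifolds $Z(d,m)$ in the space of coefficients.

\stm{Theorem 3}{Let $P$ be as in $(\ref{P})$, $d\geq2$ and $r=[d/2]$. If a solution of $(\ref{DE})$ has at most $m$ zeros in the open upper half-plane, then
$$\max_{2\leq j\leq d}|c_j|^{1/j}\leq C(d)\Big(\max_{2\leq j\leq r+1}|c_j|^{1/j}+(m+1)^{2/(d+2)}\Big).$$
So the projection of $Z(d,m)$ to the first $r$ coordinates is a proper map.}

Theorems 1 and 2 replace the examples of \cite{EM} by a classification. For $k=1$ they recover the topological types found in \cite{EG1,EG2}.

The proofs rest on a one-to-one parametrization (Proposition 5). It represents $2P$ as the Schwarzian derivative of $G\circ\chi$, where $G$ is a primitive of $\mathrm{const}\cdot e^q/p^2$, and $\chi$ maps the upper half-plane conformally onto a region bounded by curves on which $G$ is real. The use of Nevanlinna's surfaces in this problem comes from \cite{EM}, and that of asymptotic values as local parameters from \cite{EG1,EG2}. In place of the graphs used there, we work with a polygonal line. It is a part of the boundary of the core of a flat surface, in the sense of Haiden, Katzarkov and Kontsevich \cite{HKK}.

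\section{A space of meromorphic functions}

Let $X$ be a surface homeomorphic to the plane, and $F:X\to\bC$ a local homeomorphism. Suppose that every $a\in\bC$ is the center of a disc $D$ such that each component of $F^{-1}(D)$ is mapped either homeomorphically onto $D$, or as a universal covering onto $D\setminus\{a\}$. A component of the second kind is called a {\em tract}; it defines a logarithmic {\em singularity} over $a$. If the total number of singularities is finite, $(X,F)$ is an {\em N-surface} \cite[\S2]{EM}.

Pull back the spherical length by $F$ to obtain a path metric on $X$. Then $(X,F)$ is an N-surface with $n\geq3$ singularities if and only if the completion of $X$ adds exactly $n$ points. Indeed, on an N-surface a divergent Cauchy sequence ends in a tract, and each singularity contributes one point. Conversely, if finitely many points are added, then rectifiable paths avoiding their projections can be lifted. So $F$ is a covering over the complement of a finite set, and the components over small discs are of the two kinds above, by \cite[\S2]{EM}.

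A {\em Nevanlinna function} is a ratio $f$ of two independent solutions of (\ref{DE}), that is, a solution of
$$\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2=2P.$$
The next theorem is due to F. and R. Nevanlinna; see \cite{N} and \cite[Theorem C]{EM}.

\stm{Theorem C}{For a Nevanlinna function $f$ with $d\geq1$, the pair $(\C,f)$ is an N-surface with $n=d+2$ singularities. Every N-surface with $n\geq3$ singularities is of this form, up to a homeomorphism of $X$, and it determines $f$ up to an affine change of the independent variable.}

Fix $c\neq0$ and $n=d+2\geq3$. Let $\N_n$ be the set of Nevanlinna functions with $P=cz^d+O(z^{d-2})$. With the topology of locally uniform convergence, it is a complex manifold of dimension $n$.

We recall the asymptotic theory \cite{H,Sib}. The rays $cz^n>0$ divide the plane into sectors $S_j$, numbered counterclockwise modulo $n$. For each $j$ there is a solution $v_j$ which decays in $S_j$ and is entire in $z$ and in the coefficients of $P$. Solutions not proportional to $v_j$, among them $v_{j\pm1}$, grow in $S_j$. Between the bisectors of $S_{j-1}$ and $S_{j+1}$, these included,
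\begin{equation}\label{as}
v_j=(1+o(1))z^{r_j}\exp E_j(z^{1/2}),
\end{equation}
locally uniformly in $P$. The number $r_j$ and the polynomial $E_j$ depend holomorphically on $P$. The product $v_jv_{j+1}$ is bounded between the bisectors of $S_j$ and $S_{j+1}$. A solution proportional to neither $v_j$ nor $v_{j+1}$ has infinitely many zeros whose arguments tend to that of the ray separating these sectors.

The bisector of $S_j$ converges to a singularity of $f\in\N_n$, which we call the $j$-th. It lies over a point $\alpha_j(f)$, holomorphic in $f$, and $\alpha_j\neq\alpha_{j+1}$. The following fact is known \cite{B,Sib}; we include a short proof.

\stm{Proposition 1}{The map $(\alpha_0,\dots,\alpha_{n-1}):\N_n\to\bC^n$ is locally biholomorphic.}

{\em Proof}. Let a dot denote the derivative along a tangent vector for which all $\dot\alpha_j=0$. The function $u=\dot f/f'$ is entire, and
$$u'''+4Pu'+2P'u=2\dot P.$$
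We have $f=\Theta(v_j/v_{j+1})$, where the M\"obius map $\Theta$ sends $0,\infty$ to $\alpha_j,\alpha_{j+1}$. Hence $u$ is a linear combination of $\dot v_jv_{j+1}-v_j\dot v_{j+1}$ and $v_jv_{j+1}$. By (\ref{as}) and Cauchy's estimate in the parameters, $u$ has polynomial growth between any two consecutive bisectors. So $u$ is a polynomial. If $u\neq0$, the left side of the equation has degree $d-1+\deg u$, while $\deg\dot P\leq d-2$. Thus $u=0$.\hfill$\Box$
\medskip

Call $F:\C\to\bC$ a {\em $K$-deformation} of $f\in\N_n$ if near each point $F=\eta\circ f$, where $\eta$ is sense-preserving and $K$-bi-Lipschitz in the spherical metric. The path metrics of $F$ and $f$ are then equivalent. So $(\C,F)$ is an N-surface, whose singularities are identified with those of $f$ and inherit their numbers.

\stm{Proposition 2}{Let $F_t$ be $K$-deformations of $F_0\in\N_n$, where $t$ runs over a Euclidean ball. Suppose that $F_t$ is continuous in $t$ in the uniform spherical metric. Then $F_t=f_t\circ\psi_t$, where $f_t\in\N_n$ and the homeomorphisms $\psi_t$ are continuous in $t$, $\psi_0=\mathrm{id}$, and $\psi_t$ preserves the numbers of the singularities.}

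{\em Proof}. By the measurable Riemann mapping theorem \cite{A}, $F_t=f_t\circ\psi_t$ with $f_t$ meromorphic and $\psi_t$ a $K^2$-quasiconformal map of $\C$ fixing $0$ and $1$. Such a map $\psi_t$ is unique, and these maps lie in a compact family, so $\psi_t$ and $f_t$ are continuous in $t$. By Theorem C the Schwarzian derivatives of the $f_t$ are polynomials of degree exactly $d$. A continuous family of affine changes of the variable now brings $f_t$ to $\N_n$.

It remains to show that the permutation of the numbers induced by $\psi_t$ is locally constant. It is enough to do this near $t=0$, since we can replace $F_t$ by $F_t\circ\psi_s^{-1}$. Take small discs $D\Subset D'$ centered at $\alpha_j(f_0)$. By (\ref{as}) there is a point $z_0$ on the bisector of $S_j$ such that, for all small $t$, $f_t$ maps the part $\gamma$ of the bisector beyond $z_0$ into $D$. The curve $\psi_t^{-1}(\gamma)$ begins near $z_0$, and $f_0$ maps it into $D'$. So it stays in the $j$-th tract of $f_0$ over $D'$, and the singularity to which it converges is the $j$-th.\hfill$\Box$
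\medskip

The simplest deformations are those of \cite[\S4]{EM}; we call them {\em shifts}. Let $V_j$ be the tracts of $f$ over arbitrarily small discs $D_j$. For $\alpha_j'$ close to $\alpha_j$ choose a diffeomorphism $\eta_j$ of the sphere which sends $\alpha_j$ to $\alpha'_j$ and is the identity outside a smaller concentric disc. Let it depend smoothly on $\alpha_j'$, with $\eta_j=\mathrm{id}$ for $\alpha_j'=\alpha_j$. Put $F=\eta_j\circ f$ in $V_j$, and $F=f$ elsewhere. By Propositions 1 and 2, {\em shifts give the local inverse of the map in Proposition 1}.

If $f$ is real and the $\alpha'_j$ are symmetric, that is, conjugate sectors receive conjugate values, we choose the $\eta_j$ symmetrically. Then $\psi$ commutes with conjugation and preserves the upper half-plane.

\section{Polygonal lines}

Fix $k\geq1$ and $m\geq0$. For $\xi=(p,q)\in Q(k,m)$ and $a_0,\beta\in\C$ put
\begin{equation}\label{G}
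G=a_0+e^\beta G_\xi,\qquad G_\xi(z)=\int_\infty^z\frac{e^{q(\zeta)}}{p(\zeta)^2}\,d\zeta,
\end{equation}
where the path starts along the ray $\arg\zeta=-\pi/(k+1)$. There are no residues, because $1/w^2$ is the derivative of a ratio of two solutions.

The functions (\ref{G}) are exactly those elements of $\N_{2k+2}$, with $c=-(k+1)^2/4$, which have $m$ poles and tend to $\infty$ on the positive ray. Indeed, the derivative of such an element is a multiple of $1/w^2$, where $w=pe^{-q/2}$ by Hadamard's theorem, and (\ref{el}) gives the form of $q$. Clearly $p,q,a_0,e^\beta$ depend continuously on $G$.

Let $s_j$, $0\leq j\leq k$, be the singularity on the ray $\arg z=-(2j+1)\pi/(k+1)$. It lies over a finite point $a_j$. The other $k+1$ singularities lie over $\infty$. Let $s_*$ be the one on the positive ray, and $T$ its tract over $\{|\zeta|>R\}$, with $R$ large.

The number $\beta$ selects a branch of $\arg G$ in $T$ by the condition $\arg G(x)-\im(q(x)+\beta)\to0$ as $x\to+\infty$. We call this branch the {\em frame}, and denote by $\M=Q(k,m)\times\C^2$ the space of framed functions. Shifts of the $a_j$ change neither the poles nor the values in $T$. Hence
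\begin{equation}\label{a}
(a_0,\dots,a_k):\M\to\C^{k+1}\quad\mbox{is a local homeomorphism.}
\end{equation}

For real $\varphi$ and $t$ consider the half-plane
$$\Pi(\varphi,t)=\{\zeta:\im(\zeta e^{-i\varphi})<t\}.$$
For $t<-R$ it carries a branch of $G^{-1}$ with values in $T$ on which $\varphi-\pi<\arg G<\varphi$. Let $h(\varphi)$ be the largest $t$ such that this branch extends holomorphically to $\Pi(\varphi,t)$. It is finite because $G$ is not affine. Let $U_\varphi$ be the image of $\Pi(\varphi,h(\varphi))$.

At each point of the boundary line the branch either continues analytically or tends to one of the $s_j$. In the latter case we call $s_j$ a {\em contact} for $\varphi$. The branch also extends to
\begin{equation}\label{far}
\{|\zeta|>R,\ \varphi-3\pi/2<\arg\zeta<\varphi+\pi/2\},
\end{equation}
so by maximality there is at least one contact. We order the contacts along the line in the direction $e^{i\varphi}$. If $\zeta$ lies on the closed segment between the first and the last contact points, the lift to $U_\varphi$ of $\{\zeta-ire^{i\varphi}:r>0\}$ is called a {\em normal} with parameter $\varphi$.

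\stm{Proposition 3}{There are continuous real functions $\sigma_1\leq\dots\leq\sigma_k$ on $\M$ with the following properties. Put $\sigma_0=-\infty$, $\sigma_{k+1}=+\infty$, and call $j$ a vertex if $\sigma_j<\sigma_{j+1}$.

(a) For $\sigma_j<\varphi<\sigma_{j+1}$ the only contact is $s_j$. If $l<j$ are consecutive vertices, then $s_l$ and $s_j$ are the first and the last contacts for $\varphi=\sigma_j$, so $a_j-a_l$ is a positive multiple of $e^{i\sigma_j}$.

(b) Distinct normals are disjoint, and $U_\varphi\cap U_{\varphi'}=\emptyset$ if $|\varphi-\varphi'|\geq\pi$.

(c) The function $h$ is continuous on $\M\times\R$.}

So the points $a_j$, where $j$ is a vertex, are the vertices of a {\em polygonal line} from $a_0$ to $a_k$ whose direction increases, possibly by more than $2\pi$ at a vertex.
\medskip

{\em Proof}. 1. For small $\epsilon>0$ the branch for $\varphi$ extends to the union of (\ref{far}) and the half-plane $\Pi(\varphi,h(\varphi)+\epsilon)$, slit from the contact points in the direction $ie^{i\varphi}$. Let $a$ be the last contact point, and let $\varphi'$ be slightly greater than $\varphi$. The union contains the closure of $\Pi(\varphi',\im(ae^{-i\varphi'}))$, except for $a$. So the last contact for $\varphi$ is the only contact for $\varphi'$. In the same way the first contact is the only one for slightly smaller $\varphi'$. Thus the values of $\varphi$ with several contacts form a discrete closed set, and between them the contact does not change.

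2. Integration by parts gives $G-a_0\sim G'/q'$ in the sector $-5\pi/4\leq(k+1)\arg z\leq\pi/4$. So $u=\log(G-a_0)\sim z^{k+1}$ maps a part of this sector conformally onto $\{|u|>C,\ -9\pi/8<\arg u<\pi/8\}$. Therefore the rays $\{a_0+re^{i\theta}:r>0\}$ with $\theta<-C$ lift, continuously in $\theta$, to curves from $s_0$ to $s_*$ on which $\arg G\to\theta$. Hence the contact is $s_0$ for $\varphi$ near $-\infty$. Similarly, it is $s_k$ for $\varphi$ near $+\infty$.

3. Suppose that $U_\varphi$ meets $U_{\varphi'}$, where $\varphi<\varphi'$. Then the two branches agree on the intersection of the half-planes. If this intersection were a strip, the limits of $\arg G$ at its two ends would give both $\varphi'=\varphi+\pi$ and $\varphi'=\varphi-\pi$. So it contains an angle, and the limits of $\arg G$ in this angle give $\varphi'-\varphi<\pi$.

Let $\zeta,\zeta'$ be the feet of normals with these parameters. By step 1, $\zeta'-\zeta$ is a non-negative combination of vectors $e^{i\sigma}$ with $\varphi\leq\sigma\leq\varphi'$. So the function $\mathrm{Re}\,(Ge^{-i(\varphi+\varphi')/2})$ is at least as large at the second foot as at the first. It decreases along the first normal and increases along the second. This proves (b).

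4. A normal issuing from a contact $s_j$ joins $s_j$ to $s_*$. By the cyclic order of the tracts, it has $s_0,\dots,s_{j-1}$ on one side and $s_{j+1},\dots,s_k$ on the other. Order the normals by $\varphi$, and for equal $\varphi$ by their feet. A curve $|G|=\mathrm{const}$ in $T$, with a large constant, crosses any three given normals once each, transversally and in this order. As they are disjoint, the middle one separates the other two. By step 2 the early normals issue from $s_0$. So a normal issuing from $s_j$ is never followed by one issuing from $s_l$ with $l<j$.

Thus the index of the contact increases from $0$ to $k$. Define $\sigma_l$ as the supremum of those $\varphi$ for which some contact has index less than $l$. Then (a) follows from step 1.

5. Suppose that $s_j$ is the only contact for $\varphi$, and perform a small shift of $a_0,\dots,a_k$. If $\epsilon$ and the discs are small, the lift of the slit half-plane of step 1 misses the tracts of all $s_l$, $l\neq j$. Consider the closed half-plane of direction $\varphi$ bounded by the line through the new value $a_j'$, with $a_j'$ removed. It lifts by the old branch outside the support of $\eta_j$. Over the disc about $a_j$ this lift continues into the tract of $s_j$, by the covering property. So $s_j$ remains the only contact.

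Applying this to values of $\varphi$ on both sides of $\sigma_l$, we see that $\sigma_l$ is continuous. We also see that $h(\varphi)$ is continuous at $G$ for all but finitely many $\varphi$. As $h$ is Lipschitz in $\varphi$ with constant $\max|a_j|$, we obtain (c).\hfill$\Box$

\stm{Proposition 4}{There is a continuous flow $\Phi_t$, $t\in\R$, on $\M$ which preserves $a_0$ and all $\sigma_l$, commutes with multiplication by positive constants, and changes the asymptotic values by the rule
\begin{equation}\label{flow}
a_l(t)-a_{l-1}(t)=e^{-t\sigma_l}(a_l-a_{l-1}),\qquad1\leq l\leq k.
\end{equation}}

{\em Proof}. Fix $G$ and define $a_l(t)$ by (\ref{flow}) and $a_0(t)=a_0$. For a vertex $j$ with $0<j<k$, let $W_j$ be the union of the normals with $\sigma_j<\varphi<\sigma_{j+1}$. By Proposition 3 these are disjoint regions, each bounded by two normals. By step 4 above, the rest of the plane consists of closed regions $B_{lj}$, one for each pair of consecutive vertices $l<j$, and $B_{lj}$ is adjacent to $s_l,\dots,s_j$. Put
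$$F_t=\begin{cases}a_l(t)+e^{-t\sigma_j}(G-a_l)&\mbox{in }B_{lj},\\
a_j(t)+e^{-t\varphi}(G-a_j)&\mbox{on the normal in $W_j$ with parameter }\varphi.\end{cases}$$
The formulas agree on the common boundaries, since $\sigma_{l+1}=\dots=\sigma_j$. They consist of finitely many similarities and radial stretchings of sectors. So for bounded $t$ the hypotheses of Proposition 2 hold. We obtain a continuous path $G_t$ of functions (\ref{G}) with asymptotic values $a_l(t)$.

The polygonal line with vertices $a_j(t)$ has the same directions of edges as the original one, and $F_t$ maps the normals of $G$ onto its normal rays. Let $\sigma_j<\varphi<\sigma_{j+1}$. The part of the new line with parameters in $(\varphi-\pi/2,\varphi+\pi/2)$ is a convex arc, possibly a point. Its normal rays cover $\Pi(\varphi,\im(a_j(t)e^{-i\varphi}))$ exactly once: use the nearest point projection to the sum of the convex hull of the arc and the ray of direction $ie^{i\varphi}$. So this half-plane lifts under $F_t$, and $s_j$ is a contact.

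Thus $\sigma_l(G_t)=\sigma_l(G)$ for the frame inherited from $G$. For the frame chosen continuously in $t$, the numbers $\sigma_l(G_t)$ are continuous and constant modulo $2\pi$, so they are constant too.

Put $\Phi_tG=G_t$. This is the lift of the path (\ref{flow}) under the local homeomorphism (\ref{a}). Such lifts, when they exist, are unique and depend continuously on the path and on the initial point. This gives the remaining assertions.\hfill$\Box$

\section{Symmetric surfaces}

Let $Z$ be one of the sets in Theorems 1 and 2. Each point of $Z$ has a distinguished real solution $w$. Let $\hat Z\subset\N_n$ be the set of real functions $g$ such that $g'$ is a positive multiple of $1/w^2$ for such a $w$. The poles of $g$ are the zeros of $w$. The real poles divide $\R$ into intervals $I_j$, $j\in J$, which we number from left to right.

Consider the sectors $S_j$ from the positive ray to the negative one, counterclockwise. The values $\alpha_j(g)$ in them are alternately finite and infinite, because $w$ has finitely many non-real zeros and adjacent values are distinct. In Theorem 1, $w$ oscillates on the positive ray. So the value in the first sector $S_0$ is finite, and $w$ is proportional to $v_1$. In particular $P$ determines $w$ up to a factor, and the sets $Z(d,m)$ are disjoint. In Theorem 2 the first sector contains the positive ray, and the value there is $\infty$. In both cases $Z$ is the quotient of $\hat Z$ by the group $\Gamma$ of maps $g\mapsto ag+b$, $a>0$, $b\in\R$.

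Counting the sectors, we always find $k+1$ finite values, and obtain three types:
$$\begin{array}{c|l|l|l}
\mbox{type}&Z&J&g(-\infty)\\ \hline
\mathrm{I}&Z(4k,m)&\mathbf{Z}&\mbox{no limit}\\ \hline
\mathrm{II}&Z(4k+1,m)&\{0,1,\dots\}&-\infty\\
&E(2k+1,\nu,m)&\{0,\dots,\nu\}&-\infty\\ \hline
\mathrm{III}&Z(4k-1,m)&\{0,1,\dots\}&\mbox{finite}\\
&E(2k,\nu,m)&\{0,\dots,\nu\}&\mbox{finite}
\end{array}$$
Symmetric shifts of the finite values preserve the numbers of real and of non-real poles, so they do not leave $\hat Z$. By Proposition 1 they give all nearby points of $\hat Z$. Thus {\em these $k+1$ values are local coordinates on $\hat Z$}. They are complex, except that in type III the value $g(-\infty)$ is real.

\medskip\noindent{\bf Definition} A function $G\in\M$ is {\em admissible} for type I or II if $h(2\pi j)>0$ for all $j\in J$. It is admissible for type III if $a_0$ is real, $\sigma_1>0$, and $h(2\pi j)>0$ for all $j\in J\setminus\{0\}$.
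\medskip

For an admissible $G$ and $j\in J$, let $L_j$ be the lift of the closed lower half-plane to $U_{2\pi j}$. The exception is $L_0$ in type III. This is the lift of the bordered surface
$$\Lambda=\{a_0+re^{i\theta}:r>0,\ -\infty<\theta\leq0\}$$
given by the branches for $\varphi\leq0$. It exists because $\sigma_1>0$, and it is injective because $\arg G\to\theta$ on the lifted rays.

Let $A$ be the set of admissible functions. In type I a change of the frame only renumbers the $L_j$, and in this case we forget the frame.

\stm{Proposition 5}{For $G\in A$ the set $\Omega=\C\setminus\bigcup_{j\in J}L_j$ is a simply connected region. There is a conformal map $\chi$ of the upper half-plane onto $\Omega$ such that $g=G\circ\chi$ extends to an element of $\hat Z$. The resulting map $G\mapsto g$ is a homeomorphism of $A$ onto $\hat Z$ which commutes with $\Gamma$.}

{\em Proof}. {\em Cutting}. The sets $L_j$ are disjoint by Proposition 3(b). Their parts over $|\zeta|>R$ lie in $T$, where they are given by $2\pi j-\pi\leq\arg G\leq2\pi j$, or by $\arg G\leq0$ for the exceptional $L_0$.

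Now let $D$ be a small disc about a finite point, either centered on $\R$ or disjoint from it. Suppose that a component of $G^{-1}(D)$ meets some $L_j$. Since the branches defining $L_j$ are holomorphic up to the boundary, this component is mapped homeomorphically onto $D$. The sets $L_j$ then take from it either everything or the closed lower half-disc. The only exception is the tract of $s_0$ in type III, from which $L_0$ takes the part $\arg(G-a_0)\leq0$.

So the $L_j$ form a locally finite family of closed topological half-planes. Hence $\overline\Omega$ is a bordered surface and a retract of the plane, and $\Omega$ is simply connected. It contains all $m$ poles.

The set $T\cap\overline\Omega$ has a piece $2\pi j\leq\arg G\leq2\pi j+\pi$ whenever $j,j+1\in J$. We complete this piece to a half-disc by adding a point $x_j$ over $\infty$. The other pieces are $\arg G\leq-\pi$ in type II, and $\arg G\geq2\pi\nu$ when $J$ is finite. After the points $x_j$ are added, the border becomes a single line, on which $G$ is real or infinite. The double of this bordered surface is homeomorphic to the plane, and $G$ extends to it by reflection as a local homeomorphism.

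By the above description the double is an N-surface. Each of the $2k+1$ singularities other than $s_*$ gives two singularities, except that $s_0$ gives one in type III. Each piece of $T$ without an added point gives one more. In all five rows of the table the total is $d+2$.

By Theorem C the double is $(\C,g)$ for a Nevanlinna function $g$ with $\deg P=d$. We choose the variable so that the reflection is complex conjugation and $\Omega$ is the upper half-plane. Then $g$ has $2m$ non-real poles. It increases between its real poles $x_j$, and these increase with $j$. If $J$ is infinite, then $x_j\to+\infty$, and the leading coefficient of $P$ is positive by Sturm's theorem. If $J$ is finite, this coefficient is negative and $g(+\infty)=\infty$. In both cases a unique increasing affine change of the variable normalizes $P$, and then $g\in\hat Z$.

{\em Pasting}. Let $g\in\hat Z$. It maps each $I_j$ homeomorphically onto $\R$, except that in type III it maps $I_0$ onto $(a_0,+\infty)$, where $a_0=g(-\infty)$. Take the closed upper half-plane without the real poles. Using $g$, attach a closed lower half-plane along each $I_j$, or $\Lambda$ along the exceptional $I_0$. We obtain a surface homeomorphic to the plane. The function $g$ extends to it as a local homeomorphism with $m$ poles.

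Over $|\zeta|>R$, the half-discs at the real poles, the halves of the symmetric tracts, and the outer parts of the attached pieces join into one tract $T$. Over finite points, half-discs are completed to discs, and in type III the half-tract over $a_0$ is completed to a tract. So this is an N-surface with $2k+2$ singularities. By Theorem C it is represented by a unique function $G$ of the form (\ref{G}) for which $T$ is the tract of $s_*$.

Choose the frame with $\arg G=0$ at the right end of $I_0$. The branch of $G^{-1}$ for $\varphi=2\pi j$ is holomorphic on the closed half-plane attached along $I_j$, so $h(2\pi j)>0$. In type III the tip of $\Lambda$ is the only contact for every $\varphi\leq0$. By Proposition 3(a) it is $s_0$, and $\sigma_1>0$. Thus $G\in A$, and the attached pieces are the $L_j$. So cutting and pasting are mutually inverse. Both commute with $\Gamma$.

{\em Continuity}. Apply a small shift to the values $a_0,\dots,a_k$ of $G\in A$. In type III keep $a_0$ real and take the corresponding diffeomorphism symmetric. The sets $L_j$ do not change, and $g$ undergoes a symmetric shift with the same new values. These values are local coordinates on both $A$ and $\hat Z$, so our bijection is a homeomorphism.\hfill$\Box$
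\medskip

{\em Proof of Theorem 2 and of the homeomorphisms in Theorem 1}. By Proposition 5, $Z\cong A/\Gamma$. Each orbit of $\Gamma$ in $\M$ contains exactly one function
$$G=iy+e^{i\tau}G_\xi,\qquad(\xi,\tau,y)\in Q(k,m)\times\R^2.$$
For it $\sigma_l=\sigma_l(G_\xi)+\tau$ and $h(2\pi j)=y+h_\xi(2\pi j-\tau)$, where $h_\xi$ belongs to $G_\xi$.

In types I and II admissibility means
$$y>-\min_{j\in J}h_\xi(2\pi j-\tau).$$
On each of the two rays complementary to $[\sigma_1,\sigma_k]$ the function $h$ is $2\pi$-periodic. So locally the minimum involves finitely many $j$, and it is continuous by Proposition 3. Since $\tau\in\R$ in type II and $\tau\in\R/2\pi\mathbf{Z}$ in type I, these cases are proved.

In type III we have $y=0$. If $J=\{0\}$, the only condition is $\tau>-\sigma_1(G_\xi)$, and we are done. Suppose that $1\in J$. Let $U$ be the set of admissible pairs $(\xi,\tau)$. It is open, by the argument just given. Put
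$$V=\{(\xi,\tau):0<\sigma_1<\pi\}\cong Q(k,m)\times\R.$$
We show that $U\cong V$.

The polygonal line starts at $a_0=0$, and $h(2\pi j)$ is the height of its contact points for $\varphi=2\pi j$. The line does not descend for $2\pi j\leq\varphi\leq2\pi j+\pi$, and does not ascend for $2\pi j+\pi\leq\varphi\leq2\pi j+2\pi$. On $U$ we have $h(0)=0<h(2\pi)$, so $\sigma_1<\pi$. Thus $U\subset V$.

The flow of Proposition 4 acts on $V$. Let $G\in V$, $j\in J\setminus\{0\}$, and let $r$ be a vertex which is a contact for $2\pi j$. Then $r\geq1$. With $\lambda_l=e^{-t\sigma_l}$, summation by parts in (\ref{flow}) gives
\begin{equation}\label{abel}
a_r(t)=\lambda_ra_r+\sum_{l=1}^{r-1}(\lambda_l-\lambda_{l+1})a_l.
\end{equation}
For $t>0$ the coefficient of $a_l$ is positive if $l$ is a vertex, and zero otherwise. The first vertex after $a_0$ has positive height, and $a_r(t)/\lambda_1$ tends to it as $t\to+\infty$. There are finitely many $r$, so every orbit in $V$ enters $U$.

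Let $\overline U$ be the closure of $U$ in $V$. On $\overline U$ we have $h(2\pi j)\geq0$ for all $j\in J$. By the monotonicity noted above, all vertices in (\ref{abel}) then have non-negative height, and the first has positive height. Hence $\Phi_t\overline U\subset U$ for $t>0$.

Define $\mu(G)=\inf\{e^t:\Phi_tG\in U\}\in[0,\infty)$. By what we proved, the set $\{\mu<e^t\}=\Phi_{-t}U$ is open, and $\{\mu\leq e^t\}=\Phi_{-t}\overline U$ is closed. So $\mu$ is continuous, $U=\{\mu<1\}$, and $\mu\circ\Phi_t=e^{-t}\mu$. Therefore
$$G\mapsto\Phi_{\log(1+\mu(G))}G$$
is a homeomorphism of $V$ onto $U$, with inverse $G\mapsto\Phi_{\log(1-\mu(G))}G$.\hfill$\Box$
\medskip

{\em Proof of the rest of Theorem 1}. Connectedness follows from Theorem B. The set $Q(1,m)$ is a point. For $k\geq2$ the set $Q(k,m)$ contains $E(k,m,0)$, which is non-empty by Theorem 2. So $Z(d,m)\neq\emptyset$.

Let $P\in Z(d,m)$ and let $g\in\hat Z$ lie over it. The values $\alpha_{-1}=\overline{\alpha_0}$, $\alpha_0$ and $\alpha_1=\infty$ of $g$ are distinct. For complex polynomials near $P$, normalize the Nevanlinna function by keeping these three values. By Proposition 1 the other $\alpha_j$ are holomorphic coordinates near $P$ in $\C^{d-1}$.

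At nearby points of $\bigcup_{m'}Z(d,m')$ the normalized function is real, so its values $\alpha_j$ are symmetric, and they are infinite in the same sectors as for $g$. Conversely, nearby values with these two properties come from symmetric shifts of $g$, and so give points of $Z(d,m)$. Hence $Z(d,m)$ is open in the union, and is a real analytic submanifold with coordinates $\alpha_2,\alpha_4,\dots,\alpha_{2k}$. The last of these is real if $d=4k-1$, so the dimension is $[d/2]$.

Finally, by the theorems of Hurwitz and Sturm, a limit of points of $Z(d,m)$ belongs to some $Z(d,m')$. As these sets are disjoint and open in their union, $m'=m$. So $Z(d,m)$ is closed.\hfill$\Box$
\medskip

{\em Proof of Theorem 3}. Suppose that no constant works, and take a sequence of triples $(P,w,m)$ along which the ratio of the two sides tends to infinity. Let $\rho$ be the left side, and $\lambda=\rho^{(d+2)/2}$. Then $(m+1)/\lambda\to0$. Along a subsequence, $\tilde P(z)=\rho^{-d}P(\rho z)$ tends to a real polynomial $P_*\neq z^d$ with $c_2=\dots=c_{r+1}=0$. By Newton's identities, the power sums of orders $1,\dots,r+1$ of the zeros of $P_*$ vanish. The function $v(z)=w(\rho z)$ satisfies $v''+\lambda^2\tilde Pv=0$.

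We claim that every zero $z_0$ of $P_*$ in the upper half-plane has even multiplicity. Choose $\delta>0$ so that the disc $|z-z_0|\leq4\delta$ lies in this half-plane and contains no other zero. For each $v$ there is a circle about $z_0$, of radius between $\delta$ and $3\delta$, whose distance from the zeros of $v$ is at least $\delta/(m+1)$. Take any points $z$ on these circles, and pass to a subsequence with $z\to z_*$. Normalize the functions $v(z+\zeta/\lambda)$ of $\zeta$ to have Cauchy data of norm $1$. A subsequence converges to a non-trivial solution of $Y''+P_*(z_*)Y=0$. By Hurwitz's theorem $Y$ has no zeros, so it is an exponential. It follows that
$$\left(\frac{v'}{\lambda v}\right)^2+P_*\to0$$
uniformly on the circles. So the winding number of $P_*$ on them is even, as claimed.

Let $z_1,\dots,z_\kappa$ be the distinct zeros of $P_*$ in the upper half-plane. Then $4\kappa\leq d$, so $2\kappa\leq r$. If $2\kappa=r$, there is at most one real zero. If $2\kappa<r$, the polynomial $z^2\prod(z-z_j)(z-\overline{z_j})$ has degree at most $r+1$ and no constant term. So the sum of its values at the zeros of $P_*$ is $0$. As it is positive on $\R\setminus\{0\}$, there are no real zeros other than $0$.

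In both cases $P_*$ has at least one and at most $r+1$ distinct zeros different from $0$. By Vandermonde's determinant, the first $r+1$ power sums cannot all vanish. This is a contradiction. Properness follows because $Z(d,m)$ is closed.\hfill$\Box$
\medskip

{\em Remarks}. 1. From degree $7$ on, the topology depends on $m$. For example, $p=(z-u)^2-v$ and $q=z^3+bz$ give a point of $Q(2,2)$ exactly when $6uv=1$ and $b=-3u^2-3v$. So $Z(7,2)\cong\R^2\times S^1$, while $Z(7,0)\cong\R^3$.

2. Theorem 2 does not cover the real solutions with $d\equiv2\pmod4$ which have finitely many zeros and grow at both ends of the real line. They do not occur in the questions of Hellerstein, Rossi and Gundersen.

\begin{thebibliography}{99}
\bibitem{A} L. Ahlfors, Lectures on quasiconformal mappings, 2nd ed., AMS, 2006.
\bibitem{AG} P. Alexandersson and A. Gabrielov, On eigenvalues of the Schr\"odinger operator with a complex-valued polynomial potential, Comput. Methods Funct. Theory 12 (2012); arXiv:1011.5833.
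\bibitem{B} I. Bakken, A multiparameter eigenvalue problem in the complex plane, Amer. J. Math. 99 (1977), 1015--1044.
\bibitem{BH} D. Brannan and W. Hayman, Research problems in complex analysis, Bull. London Math. Soc. 21 (1989), 1--35.
\bibitem{EG1} A. Eremenko and A. Gabrielov, Singular perturbation of polynomial potentials with applications to $PT$-symmetric families, Moscow Math. J. 11 (2011); arXiv:1005.1696.
\bibitem{EG2} A. Eremenko and A. Gabrielov, Quasi-exactly solvable quartic: real algebraic spectral locus, J. Phys. A 45 (2012); arXiv:1104.4980.
\bibitem{EM} A. Eremenko and S. Merenkov, Nevanlinna functions with real zeros, Illinois J. Math. 49 (2005); arXiv:math/0310496.
\bibitem{G1} G. Gundersen, On the real zeros of solutions of $f''+A(z)f=0$ where $A(z)$ is entire, Ann. Acad. Sci. Fenn. Math. 11 (1986), 275--294.
\bibitem{G2} G. Gundersen, Solutions of $f''+P(z)f=0$ that have almost all real zeros, Ann. Acad. Sci. Fenn. Math. 26 (2001), 483--488.
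\bibitem{G3} G. Gundersen, Questions on meromorphic functions and complex differential equations, arXiv:1509.02225.
\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, Flat surfaces and stability structures, Publ. Math. IH\'ES 126 (2017); arXiv:1409.8611.
\bibitem{H} E. Hille, Lectures on ordinary differential equations, Addison-Wesley, 1969.
\bibitem{N} R. Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten, Acta Math. 58 (1932), 295--373.
\bibitem{S1} K. C. Shin, New polynomials $P$ for which $f''+P(z)f=0$ has a solution with almost all real zeros, Ann. Acad. Sci. Fenn. Math. 27 (2002), 491--498.
\bibitem{S2} K. C. Shin, All cubic and quartic polynomials $P$ for which $f''+P(z)f=0$ has a solution with infinitely many real zeros and at most finitely many non-real zeros, Abstracts AMS 1057-34-26 (2010).
\bibitem{Sib} Y. Sibuya, Global theory of a second order linear ordinary differential equation with a polynomial coefficient, North-Holland, 1975.
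\end{thebibliography}
\end{document}
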